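\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Aa}{\boldsymbol a}
\newcommand{\Ab}{\bar{\boldsymbol a}}
\newcommand{\Ld}{\mathrm L}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Norm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\nopagebreak\noindent\ignorespaces}

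\title[A short proof of the pathwise structure of fluctuations]{A short proof of the pathwise structure of fluctuations in stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duerinckx, Gloria, and Otto showed that the two-scale expansion of the homogenization commutator is accurate in the fluctuation scaling for elliptic systems with Gaussian coefficients, however slow the algebraic decay of correlations. We give a short proof of their theorem, in a slightly stronger form, that takes no result of quantitative homogenization for granted. Large-scale regularity theory is replaced by one pointwise inequality, which bounds the heterogeneous Helmholtz projection in terms of the homogenized one and follows from Caccioppoli's inequality by absorption.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

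This article gives a new proof of the main theorem of~\cite{DGO2}. Let $\Aa$ be a stationary and ergodic random coefficient field on $\R^d$, not necessarily symmetric, such that almost surely
\begin{equation}\label{ell}
|\Aa(x)\xi|\le|\xi|\quad(x,\xi\in\R^d),\qquad\int\nabla v\cdot\Aa\nabla v\ge\lambda\int|\nabla v|^2\quad(v\in C^\infty_c(\R^d)),
\end{equation}
where $\lambda>0$ and $\int=\int_{\R^d}$. The notation is scalar, but every argument applies to systems. Repeated indices are summed. The corrector $\phi_i$ solves $\nabla\cdot\Aa(\nabla\phi_i+e_i)=0$ and has a stationary, centered, square-integrable gradient. We set
\[\psi_i:=\nabla\phi_i+e_i,\qquad\Ab e_i:=\E[\Aa\psi_i],\qquad\Xi_i:=(\Aa-\Ab)\psi_i.\]
The field $\Xi$ is the \emph{standard homogenization commutator}. For $f,g\in C^\infty_c(\R^d)^d$, let $u_\e,\bar u\in\dot H^1(\R^d)$ solve
\[-\nabla\cdot\Aa(\tfrac\cdot\e)\nabla u_\e=\nabla\cdot f=-\nabla\cdot\Ab\nabla\bar u,\]
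and consider the error in the two-scale expansion of the commutator of $u_\e$,
\begin{equation}\label{defE}
E^\e(f,g):=X^\e-\E[X^\e],\qquad X^\e:=\int g\cdot\Big(\big(\Aa(\tfrac\cdot\e)-\Ab\big)\nabla u_\e-\Xi_i(\tfrac\cdot\e)\nabla_i\bar u\Big).
\end{equation}
Theorem~1 of~\cite{DGO2} states that, for Gaussian coefficients, $E^\e$ is smaller than the fluctuation scale by an explicit factor $\e\mu_*(\frac1\e)$. It follows that $\Xi$ governs the leading-order fluctuations of the field and of the flux of $u_\e$, realization by realization. This is called the \emph{pathwise structure} of fluctuations.

\medskip
All proofs known to us differentiate $E^\e$ with respect to $\Aa$ and use a concentration inequality, and so does ours. The difficulty lies in the two inputs needed to estimate the derivative: sharp bounds on the growth of the correctors, and $\Ld^p$ bounds, with $p$ far from $2$, for
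\[T:=\nabla(-\nabla\cdot\Aa\nabla)^{-1}\nabla\cdot{}.\]
We derive both from the following inequality. If $\bar T$ is the same operator for $\Ab$, if $\psi^*$ is the analogue of $\psi$ for the transpose $\Aa^*$, and if $P$ is a mollifier at unit scale, then
\begin{equation}\label{key-intro}
\int_{B_1(x)}|Th|^2\le\calC(x)\int\frac{|h(y)|^2+|\bar TP(\psi^*\cdot h)(y)|^2}{(1+|x-y|)^{d+2\nu}}\,dy,
\end{equation}
where $\nu>0$ and $\calC(x)$ has stretched exponential moments. The weight is integrable, so $\Ld^p$ bounds pass from $\bar T$ to $T$ by Minkowski's inequality. To prove~\eqref{key-intro} it is enough to know that the correctors are sublinear with \emph{some} algebraic rate. Indeed, by Caccioppoli's inequality the energy of $Th$ in a ball is controlled by a mollification of $Th$, up to a small multiple of the energy in a larger ball. By sublinearity, this mollification agrees with that of $\bar T(\psi^*\cdot h)$, again up to small multiples of energies in larger balls. A supremum over the radii absorbs all these errors at once.

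We therefore need no large-scale Lipschitz estimate, no iteration of excess decay, no real-variable or interpolation argument for $T$, and no weighted estimate for $T$. Integrable and non-integrable correlations are treated by the same computation. What we quote is limited to the classical facts listed in Section~\ref{sec:tools}.

\medskip
We close with the relation to earlier work. The pathwise structure was discovered in~\cite{DGO1} for the random conductance model. The proof in~\cite{DGO2} rests on the corrector bounds of~\cite{GNO-quant} and on the large-scale regularity and weighted Calder\'on--Zygmund theory of~\cite{GNO-reg}; see also~\cite{AS,AD,AKM}. The shortest route we know is through the annealed Calder\'on--Zygmund estimates of Duerinckx and Otto~\cite{DO}, which are deduced there from large-scale regularity and are stated for all decay rates in~\cite{DFG}. The closest work is that of Josien and Otto~\cite{JO}. For integrable correlations and H\"older continuous coefficients, they avoid quenched regularity: they first prove sharp corrector bounds, and then obtain the annealed estimates by a buckling and interpolation argument for a family of massive operators. Inequality~\eqref{key-intro} replaces that argument, needs neither restriction, and yields the sharp corrector bounds as a consequence.

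We have not found~\eqref{key-intro} or its proof in the literature, but its ingredients are known. Comparing $T$ with $\bar T$ conjugated by corrector gradients is an idea of Avellaneda and Lin~\cite{AL}, who used expansions of the periodic Green function. Identity~\eqref{divcurl} is a form of the div-curl lemma of Murat and Tartar that is central in~\cite{DGO2,JO}. The control of the energy of a solution by averages of its gradient appears in~\cite{BGO,AKM,JO}. Elsewhere, we obtain a first rate from massive correctors in the tradition of~\cite{Yu,GNO-reg}, combine Meyers' estimate with concentration as in~\cite{NS,FO}, and reach high moments by a duality in probability taken from~\cite{JO}. The seminorms~\eqref{defN} and the algebra of Section~\ref{sec:main} are, up to a rearrangement, those of~\cite{DGO2}.

\section{Main result and structure of the proof}

\subsection{Notation and statement of the main result}
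Let $G$ be a measurable, stationary, centered, vector-valued Gaussian field whose covariance $c(x):=\E[G(x)\otimes G(0)]$ satisfies
\[|c(x)|\le C_0(1+|x|)^{-\beta}\]
for some $\beta>0$. We assume that $\Aa=a_0(G)$ with $a_0\in C^1_b$ and that~\eqref{ell} holds. All random variables are functions of $G$, and $\|\cdot\|_q$ is the norm of $\Ld^q(\Omega)$. Constants $C$, including those in exponents and those implicit in $\lesssim$ and $\simeq$, depend only on $d,\lambda,\beta,C_0,\|\nabla a_0\|_{\Ld^\infty}$ (and on the size of the system). Subscripts indicate further dependence of the \emph{multiplicative} constant. Set $w_R(x):=1+|x|/R$ and
\[\pi_*(r):=\begin{cases}(1+r)^\beta&\beta<d,\\ \frac{(1+r)^d}{\log(2+r)}&\beta=d,\\ (1+r)^d&\beta>d,\end{cases}\qquad
\mu_*(r):=\begin{cases}1&\beta>2,\ d>2,\\ \log^{\frac12}(2+r)&\beta>2=d\ \text{ or }\ \beta=2<d,\\ \log(2+r)&\beta=d=2,\\ (1+r)^{1-\frac\beta2}&\beta<2\le d,\end{cases}\]
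with $\mu_*(x):=\mu_*(|x|)$. For $d=1$ we shall see that $E^\e=0$, so that any weight $\mu_*$ will do.

\begin{theor}[Pathwise structure of fluctuations]\label{th}
Let $d\ge1$, $\beta>0$, and $\widehat E^\e:=\pi_*(\frac1\e)^\frac12E^\e$. For all $0<\e\le1$, $f,g\in C^\infty_c(\R^d)^d$, $p\ge1$, and $\alpha>\frac{d-\beta\wedge d}2+d\frac{p-1}{4p}$,
\begin{equation}\label{main}
|\widehat E^\e(f,g)|\le\e\mu_*(\tfrac1\e)\,\calC^{\e,f,g}_{\alpha,p}\Big(\|\mu_*\nabla f\|_{\Ld^4}\|w_1^\alpha g\|_{\Ld^{4p}}+\|\mu_*\nabla g\|_{\Ld^4}\|w_1^\alpha f\|_{\Ld^{4p}}\Big),
\end{equation}
where $\E\big[\exp\big(\frac1{C_{\alpha,p}}(\calC^{\e,f,g}_{\alpha,p})^\gamma\big)\big]\le2$ for some $\gamma\simeq1$ and $C_{\alpha,p}\simeq_{\alpha,p}1$.
\end{theor}

This contains~\cite[Theorem~1]{DGO2}, where $p>1$ is close to $1$ and the right-hand side has additional terms if $\beta\le d$.

\medskip
From now on $d\ge2$ unless stated otherwise. The radii $r,L,\ell,n$ range over $\{1,2,4,\ldots\}$. With $Q(x)$ the cube of the unit lattice that contains $x$, we write
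\[|F|_r:=\Big(\fint_{B_r}|F|^2\Big)^\frac12,\qquad\osc_rv:=\frac1r\Big|v-\fint_{B_r}v\Big|_r,\qquad[F]_p(x):=\|F\|_{\Ld^p(Q(x))},\]
and $[F]:=[F]_2$. We fix an even probability density $\eta\in C^\infty_c(B_{1/2})$, denote by $P_\rho$ the convolution with $\rho^{-d}\eta(\cdot/\rho)$, and set $P:=P_1$. We also fix $\chi\in C^\infty_c(B_1;[0,1])$ equal to $1$ on $B_{1/2}$, and set $\chi_n:=\chi(\cdot/n)$. A prime on an exponent denotes its conjugate.

\subsection{Classical tools}\label{sec:tools}
We use the following facts without proof.

\smallskip\noindent
(F1) \emph{Qualitative homogenization} (\cite{JKO}; for systems see~\cite[Section~2.1]{GNO-quant}). The correctors exist, $|\Ab|\lesssim1$, and $\Ab$ is coercive in the sense of~\eqref{ell}. The homogenized matrix of $\Aa^*$ is $\Ab^*$. The stationary solution $v_L$ of $L^{-2}v_L-\nabla\cdot\Aa(\nabla v_L+e_i)=0$ satisfies $\nabla v_L\rightharpoonup\nabla\phi_i$ in $\Ld^2(\Omega)$.

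\smallskip\noindent
(F2) \emph{Caccioppoli, energy, and Meyers estimates} (see~\cite{Gia}). If $-\nabla\cdot\Aa\nabla v=\nabla\cdot h$, then
\begin{equation}\label{cacc}
|\nabla v|_r\lesssim\osc_{2r}v+|h|_{2r}.
\end{equation}
For $h$ uniformly locally in $\Ld^2$, the equation $L^{-2}v-\nabla\cdot\Aa\nabla v=\nabla\cdot h$ has a unique solution that is uniformly locally in $H^1$, and testing with $e^{-|\cdot-x|/(CL)}v$ gives
\begin{equation}\label{uloc}
\sup_x\fint_{B_L(x)}\big(L^{-2}|v|^2+|\nabla v|^2\big)\lesssim\sup_x\fint_{B_L(x)}|h|^2.
\end{equation}
If $|h|\le1$, then moreover $\sup_x\fint_{B_L(x)}|\nabla v|^{p_0}\lesssim1$ for some $p_0=p_0(d,\lambda)>2$.

\smallskip\noindent
(F3) \emph{Constant-coefficient singular integrals} (\cite[Chapters~IV--V]{GR}). The operator $\bar T$ is bounded on $\Ld^4(w\,dx)$ for Muckenhoupt weights $w\in A_4$. It is bounded on $\Ld^p(\R^d;\Ld^m(\Omega))$, locally uniformly in $1<p,m<\infty$.

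\smallskip\noindent
(F4) \emph{Gaussian measures} (\cite{Bog,Pis}). For the standard Gaussian measure in any finite dimension, $\|X-\E X\|_q\le C\sqrt q\,\|\nabla X\|_q$ for $q\ge2$, with $C$ universal. Let $\calH$ be the space of functions $\zeta=c*\varphi$ with $\varphi\in C^\infty_c$, normed by $\|\zeta\|_\calH:=\|\int\varphi\cdot G\|_2$. By the Cameron--Martin theorem, for $\zeta\in\calH$ the shift $Y^\tau:=Y(G+\tau\zeta)$ is well defined and preserves almost sure properties. If $Y\in\Ld^{2q}(\Omega)$, with values in a separable Hilbert space, then $\|Y^\tau\|_q\lesssim_\zeta\|Y\|_{2q}$ for $|\tau|\le1$, and $Y^\tau\to Y$ in $\Ld^q(\Omega)$ as $\tau\to0$.

\subsection{Structure of the proof}
A star marks objects built from $\Aa^*$. As $\Aa^*$ satisfies the same assumptions as $\Aa$, each statement below has a starred version. Note that $T^*$ is also the $\Ld^2$-adjoint of $T$.

We call a random field $A$ a \emph{derivative} of $X$, and write $\partial X=A$, if for each $\zeta\in\calH$
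\[\tau^{-1}(X^\tau-X)\to\int A:a_0'(G)\zeta\qquad\text{in $\Ld^1(\Omega)$ as $\tau\to0$.}\]
Derivatives are measured by the seminorms
\begin{equation}\label{defN}
\calN_\ell(A):=\Big(\ell^{-d}\int\Big(\int_{B_\ell(z)}|A|\Big)^2dz\Big)^\frac12\lesssim\ell^{d/s'}\|[A]_1\|_{\Ld^s}\qquad(1\le s\le2),
\end{equation}
where the bound is Young's convolution inequality.

\begin{lem}[Concentration]\label{lem:conc}
Let $X\in\Ld^1(\Omega)$ and $q\ge2$.
\begin{enumerate}[(i)]
\item If $X$ has a derivative, then $\|X-\E X\|_q^2\lesssim q\sum_\ell\ell^{-\beta}\|\calN_\ell(\partial X)\|_q^2$.
\item Let $2\vee\frac{2d}\beta<m<\infty$. If $|X(G+\zeta)-X(G)|\le\|\zeta\|_{\Ld^m}$ almost surely for each $\zeta\in\calH$, then $\|X-\E X\|_q\lesssim_m\sqrt q$.
\end{enumerate}
\end{lem}

Bounded Fourier multipliers act on centered stationary $\Ld^2$ fields by the spectral theorem, since by ergodicity their spectral measures have no atom at $0$. As in~\cite{GNO-reg}, we define the flux corrector by
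\[\nabla\sigma_{ijl}:=\nabla(-\triangle)^{-1}\big(\nabla_j(\Aa\psi_i)_l-\nabla_l(\Aa\psi_i)_j\big).\]
We write $\Phi:=(\phi,\sigma)$ and fix the additive constants by $P\Phi(0)=0$. The matrix $\sigma_i$ is skew-symmetric and $\Aa\psi_i$ is divergence-free. With $(\nabla\cdot\sigma_i)_j:=\nabla_l\sigma_{ijl}$, this gives
\begin{equation}\label{sigma}
\nabla\cdot\sigma_i=\Aa\psi_i-\Ab e_i,\qquad\nabla\cdot(v\,\nabla\cdot\sigma_i)=(\nabla\cdot\sigma_i)\cdot\nabla v=-\nabla\cdot(\sigma_i\nabla v)\quad(v\in H^1_{\rm loc}).
\end{equation}
The first stage of the proof is a crude bound on $\Phi$.

\begin{prop}[Sublinearity with a small rate]\label{prop:sub}
There are $0<\nu<\frac14$ with $\nu\simeq1$ and a stationary field $\calC\ge1$ with $\|\calC(0)\|_q\lesssim q^C$ for all $q\ge2$, such that for all $r$,
\begin{equation}\label{sub}
r^{2\nu}\osc_r(\Phi,\Phi^*)(x+\cdot)+|\nabla(\Phi,\Phi^*)(x+\cdot)|_r\le\calC(x).
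\end{equation}
\end{prop}

In particular $[\psi]+[\psi^*]\lesssim\calC$. Comparing the averages of $\Phi$ on successive dyadic balls around $x$ and around $0$, up to radius $\simeq1+|x|$, we also get
\begin{equation}\label{crude}
\|[\Phi](x)\|_q\lesssim_q(1+|x|)^{1-2\nu}.
\end{equation}
The next statement is the heart of the argument. Here $\psi^*\cdot h$ is the vector $(\psi_j^*\cdot h)_j$.

\begin{prop}[Pointwise comparison]\label{prop:key}
For $h\in\Ld^2(\R^d)^d$ with compact support and $V:=\bar TP(\psi^*\cdot h)$,
\[[Th](x)^2\lesssim\calC(x)^C\int\frac{|h(y)|^2+|V(y)|^2}{(1+|x-y|)^{d+2\nu}}\,dy.\]
\end{prop}

It implies a version of the annealed estimates of~\cite{DO,JO}, which we state in terms of
\[\|F\|_{p,m}:=\|[F]\|_{\Ld^p(\R^d;\Ld^m(\Omega))},\qquad\Norm F_{p,q}:=\|\calC[F]\|_{\Ld^q(\Omega;\Ld^p(\R^d))}.\]

\begin{cor}[$\Ld^p$ bounds]\label{cor:CZ}
For $1<p<\infty$, $q$ large enough depending on $p$, and $h\in\Ld^2(\R^d\times\Omega)^d$,
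\[\Norm h_{p,q}+\Norm{Th}_{p,q}\lesssim_pq^C\|h\|_{p,3q}.\]
\end{cor}

All the solutions that we need are values of the operator $S$ below, or of its analogue $S^*$ for $\Aa^*$. By Corollary~\ref{cor:CZ}, for deterministic $k\in\Ld^2(\R^d)^d$, $1<p<\infty$, and $q\ge2$,
\begin{equation}\label{S}
Sk:=k+T\big((\Aa-\Ab)k\big)\qquad\text{satisfies}\qquad\Norm{Sk}_{p,q}\lesssim_pq^C\|[k]\|_{\Ld^p}.
\end{equation}
For instance, subtracting the equations for $u:=u_1$ and $\bar u$ gives $\nabla u=S\nabla\bar u$.

\begin{lem}[Representation formulas]\label{lem:rep}
For deterministic $k\in C^\infty_c(\R^d)^d$,
\[\partial\int k\cdot(\Aa-\Ab)\nabla u=S^*k\otimes\nabla u,\qquad\partial\int k\cdot\Xi_i=S^*k\otimes\psi_i.\]
\end{lem}

The second formula and~\eqref{S} improve~\eqref{crude} to the sharp rate, first obtained in~\cite{GNO-quant}.

\begin{prop}[Growth of the correctors]\label{prop:growth}
For all $x$ and $q\ge2$, $\|[\Phi](x)\|_q\lesssim q^C\mu_*(x)$.
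\end{prop}

Section~\ref{sec:aux} proves these statements in the order given. In Section~\ref{sec:main} we insert the two-scale expansion of $S$ into the two formulas of Lemma~\ref{lem:rep}. The leading terms cancel, and Theorem~\ref{th} follows.

\section{Proof of the main estimates and of the representation formulas}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:conc}: Concentration}
For $\zeta=c*\varphi$ and a deterministic, bounded, compactly supported $A$, we have $\int A\cdot\zeta=\E[(\int A\cdot G)(\int\varphi\cdot G)]$. Also $|c(x-y)|\lesssim\sum_\ell\ell^{-\beta-d}|B_\ell(x)\cap B_\ell(y)|$. The Cauchy--Schwarz inequality, followed by monotone convergence, thus gives for every $A$
\begin{equation}\label{CM}
\int|A||\zeta|\lesssim\|\zeta\|_\calH\Big(\sum_\ell\ell^{-\beta}\calN_\ell(A)^2\Big)^\frac12.
\end{equation}
By~\eqref{defN} with $s'=m$ and duality, $\|\zeta\|_{\Ld^m}\lesssim_m\|\zeta\|_\calH$ for $m$ as in~(ii).

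The Gram--Schmidt procedure provides independent standard Gaussians $\xi_j=\int\varphi_j\cdot G$, with $\varphi_j\in C_c^\infty$, that generate the $\sigma$-algebra of $G$. The functions $c*\varphi_j$ are orthonormal in $\calH$, and the shift by $\tau c*\varphi_j$ adds $\tau$ to $\xi_j$ and fixes the other coordinates. Freeze $(\xi_j)_{j>N}$. As a function of $\xi_1,\ldots,\xi_N$, the variable $X$ has a weak gradient, whose length is $\lesssim(\sum_\ell\ell^{-\beta}\calN_\ell(\partial X)^2)^{1/2}$ in case~(i), by~\eqref{CM}, and $\lesssim_m1$ in case~(ii). So (F4) gives the desired bounds for $X-\E[X|(\xi_j)_{j>N}]$. As $N\uparrow\infty$, the conditional expectation tends to $\E X$ almost surely, by reverse martingale convergence and the zero-one law. Fatou's lemma concludes the proof.\qed

\subsection{Three remarks on mollification}
Let $0<\theta\le1$. First, if $\tilde P$ is the convolution with a probability density supported in $B_{\theta r}$, then $|v-\tilde Pv|_r\lesssim\theta r|\nabla v|_{2r}$. Poincar\'e's inequality for $\tilde Pv$ yields
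\begin{equation}\label{poinc}
\osc_rv\lesssim\theta|\nabla v|_{2r}+|\tilde P\nabla v|_r.
\end{equation}

Second, define the weak norms
\[\langle W\rangle_L:=\sup\Big\{\Big|\int\varphi W\Big|\,:\,\varphi\in C^\infty_c(B_L),\ |\nabla^j\varphi|\le L^{-d-j}\text{ for }j=0,1,2\Big\}.\]
If $K$ is smooth and $|\nabla^jK(y)|\lesssim(\theta r+|y|)^{-d-j}$ for $j=0,1,2$, then for $n\ge16r$,
\begin{equation}\label{dyadic}
\sup_{B_{2r}}|K*(\chi_nW)|\lesssim\theta^{-d-2}\sum_{L\ge r}\langle W\rangle_L.
\end{equation}
Indeed, write $\chi_n=\chi_{16r}+\sum_{16r<L\le n}(\chi_L-\chi_{L/2})$ and multiply by $K(x-\cdot)$, where $x\in B_{2r}$. The first term becomes $C\theta^{-d-2}$ times an admissible test function for $\langle\cdot\rangle_{16r}$. The term of index $L$ is supported in $\{y:|x-y|\ge L/8\}$, so it becomes $C$ times an admissible test function for $\langle\cdot\rangle_L$.

Third, we have $-\nabla\cdot\Ab\nabla\phi_i=\nabla\cdot\Xi_i$ and $\Aa\psi_i-\Ab e_i=\Xi_i+\Ab\nabla\phi_i$. Hence $\nabla\Phi_i=\nabla\mathfrak m(D)\Xi_i$, for a symbol $\mathfrak m$ that depends only on $\Ab$, is smooth away from $0$, and is homogeneous of degree $-1$. As $d\ge2$, the kernel of $\mathfrak m(D)$ is homogeneous of degree $1-d$, and the kernel $\Gamma_\rho$ of $\mathfrak m(D)P_\rho$ satisfies
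\begin{equation}\label{kernel}
|\nabla^j\Gamma_\rho(y)|\lesssim_j(\rho+|y|)^{1-d-j}.
\end{equation}
The component of $\nabla\Gamma_\rho$ that corresponds to $\phi$ is the kernel of $\bar TP_\rho$. With limits in $\Ld^2(\Omega)$,
\begin{equation}\label{PhiXi}
\begin{aligned}
P_\rho\nabla\Phi_i(x)&=\lim_{n\uparrow\infty}\nabla\Gamma_\rho*(\chi_n\Xi_i)(x),\\
P\Phi_i(x)&=\lim_{n\uparrow\infty}\int\big(\Gamma_1(x-y)-\Gamma_1(-y)\big)(\chi_n\Xi_i)(y)\,dy.
\end{aligned}
\end{equation}
To see this, note that both kernels have Fourier transforms that are bounded and continuous away from $0$. Those of the truncated kernels therefore converge boundedly away from $0$, and dominated convergence applies for the spectral measure of $\Xi$.

\subsection{Proof of Proposition~\ref{prop:sub}: Sublinearity with a small rate}
By stationarity, and by the symmetry between $\Aa$ and $\Aa^*$, it suffices to bound $\Phi$ at $x=0$. Fix $\frac{2d}\beta<m<\infty$ with $\frac1m+\frac1{p_0}\le\frac12$, and set $\kappa:=\frac d{m(d+2)}$.

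\step1{Massive correctors.}
For a direction $e_j$, define $v_L$ and $F_L$ by
\[L^{-2}v_L=\nabla\cdot J_L,\qquad J_L:=\Aa^*(\nabla v_L+e_j)-\Ab^*e_j,\qquad F_L:=(L^{-1}v_L,J_L).\]
We claim that, for $\rho:=L^{1-2\kappa}$ and $q\ge2$,
\begin{equation}\label{massive}
\|P_\rho F_L(0)\|_q\lesssim\sqrt q\,L^{-2\kappa}.
\end{equation}
Let a tilde denote the shift by $\zeta\in\calH$. The difference $\tilde v_L-v_L$ solves the massive equation for $\Aa^*$ with $h=(\tilde\Aa-\Aa)^*(\nabla\tilde v_L+e_j)$. By H\"older's inequality and Meyers' estimate, $\fint_{B_L(x)}|h|^2\lesssim L^{-2d/m}\|\zeta\|_{\Ld^m}^2$ for all $x$. Hence, by~\eqref{uloc},
\[|P_\rho(\tilde F_L-F_L)(0)|\lesssim(L/\rho)^\frac d2|\tilde F_L-F_L|_L\lesssim L^{\kappa d-\frac dm}\|\zeta\|_{\Ld^m}=L^{-2\kappa}\|\zeta\|_{\Ld^m}.\]
Lemma~\ref{lem:conc}(ii) now gives~\eqref{massive} for $F_L-\E F_L$, and it remains to bound $\E F_L$. The expectation of the equation reads $\E v_L=0$, so that
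\[\|L^{-1}v_L\|_2\le\tfrac\rho L\|\nabla v_L\|_2+\|L^{-1}P_\rho v_L\|_2\lesssim L^{-2\kappa}.\]
The stationary field $v:=v_{2L}-v_L$ solves $(2L)^{-2}v-\nabla\cdot\Aa^*\nabla v=\frac34L^{-2}v_L$. Coercivity extends to stationary fields (apply~\eqref{ell} to $\chi_nv$, take expectations, and let $n\uparrow\infty$). Testing with $v$ thus gives $\|\nabla v_{2L}-\nabla v_L\|_2\lesssim L^{-2\kappa}$. Summing over dyadic scales and using (F1), we obtain $|\E J_L|\le\|\nabla v_L-\nabla\phi_j^*\|_2\lesssim L^{-2\kappa}$, which proves~\eqref{massive}.

\step2{Weak smallness of the commutator.}
Set $\calK:=1+\sum_j\sum_LL^\kappa|P_\rho F_L|_L$, with $\rho=L^{1-2\kappa}$ in each term. Then $\|\calK\|_q\lesssim\sqrt q$ by~\eqref{massive} and stationarity. We claim that
\begin{equation}\label{Xiweak}
\langle\Xi\rangle_L\lesssim\calK L^{-\kappa}|\psi|_L.
\end{equation}
By~\eqref{uloc}, $|\nabla v_L|_{2L}+|J_L|_{2L}\lesssim1$. Writing $v_L=P_\rho v_L+(v_L-P_\rho v_L)$ and $\int zJ_L=\int zP_\rho J_L+\int(z-P_\rho z)J_L$, we deduce
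\begin{equation}\label{Fweak}
|v_L|_L\lesssim\calK L^{1-\kappa},\qquad\Big|\fint_{B_L}zJ_L\Big|\lesssim\calK L^{1-\kappa}|\nabla z|_L\quad\text{for }z\in H^1_0(B_L).
\end{equation}
Write $\psi_i=\nabla U$ with $\fint_{B_L}U=0$, so that $|U|_L\lesssim L|\psi|_L$. By definition of $J_L$, we have $e_j\cdot\Xi_i=J_L\cdot\nabla U-\nabla v_L\cdot\Aa\psi_i$. For $\varphi$ admissible in $\langle\cdot\rangle_L$, integration by parts gives
\[\int\varphi\,e_j\cdot\Xi_i=-\int U\nabla\varphi\cdot J_L-L^{-2}\int\varphi Uv_L+\int v_L\nabla\varphi\cdot\Aa\psi_i.\]
Each term is $\lesssim\calK L^{-\kappa}|\psi|_L$ by~\eqref{Fweak}, with $z=U\nabla\varphi$ for the first one.

\step3{Absorption.}
Let $D(r):=1+\sup_{L\ge r}\osc_L\Phi$, which is finite almost surely by Poincar\'e's inequality and the ergodic theorem. Caccioppoli's inequality for the equations of $\sigma$ and of $\phi$ gives
\begin{equation}\label{caccPhi}
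|\nabla\Phi|_r\lesssim1+\osc_{4r}\Phi\le D(r).
\end{equation}
We apply~\eqref{poinc} to $\Phi$ with $\tilde P=P_{\theta r}$, and bound $P_{\theta r}\nabla\Phi$ by~\eqref{PhiXi}, \eqref{dyadic}, and~\eqref{Xiweak}:
\[\osc_r\Phi\lesssim\theta|\nabla\Phi|_{2r}+\theta^{-d-2}\sum_{L\ge r}\langle\Xi\rangle_L\lesssim\big(\theta+\theta^{-d-2}\calK r^{-\kappa}\big)D(r).\]
With $2\nu:=\frac\kappa{d+3}$ and $\theta:=r^{-2\nu}$, this reads
\begin{equation}\label{buckle}
\osc_r\Phi\le C\calK r^{-2\nu}D(r).
\end{equation}
Let $r_0$ be the first dyadic radius with $C\calK r_0^{-2\nu}\le\frac12$. The supremum over $r\ge r_0$ gives $D(r_0)\le1+\frac12D(r_0)$, hence $D(1)\le r_0^{1+d/2}D(r_0)\lesssim\calK^C$. Inserting this into~\eqref{caccPhi} and~\eqref{buckle} proves~\eqref{sub}.\qed

\subsection{Proof of Proposition~\ref{prop:key}: Pointwise comparison}
We may assume $x=0$, and we write $\calC=\calC(0)$. Let $\nabla v:=Th$, and set
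\[J:=\Aa\nabla v+h,\qquad W:=J-\Ab\nabla v-\psi^*\cdot h.\]
Since $\nabla\cdot J=0$, we have $\psi_j^*\cdot J=J_j+\nabla\cdot(\phi_j^*J)$. On the other hand, by~\eqref{sigma},
\[\psi_j^*\cdot J=\Aa^*\psi_j^*\cdot\nabla v+\psi_j^*\cdot h=(\Ab\nabla v)_j-\nabla\cdot(\sigma_j^*\nabla v)+\psi_j^*\cdot h.\]
Therefore
\begin{equation}\label{divcurl}
W_j=-\nabla\cdot(\phi_j^*J+\sigma_j^*\nabla v).
\end{equation}
This remains true if we subtract from $\Phi^*$ its average on $B_L$, so that~\eqref{sub} yields
\begin{equation}\label{Wweak}
\langle W\rangle_L\lesssim\calC L^{-2\nu}\big(|\nabla v|_L+|h|_L\big).
\end{equation}
The equation $\nabla\cdot J=0$ also means that $\nabla v=\bar T(J-\Ab\nabla v)$. For $\frac1r\le\theta\le1$ we thus have
\[P_{\theta r}P\nabla v=P_{\theta r}V+K*W,\]
where $K$ is the kernel of $\bar TP_{\theta r}P$. By~\eqref{kernel}, estimate~\eqref{dyadic} applies to $K$, and we may let $n\uparrow\infty$ there because $W\in\Ld^1+\Ld^2$. Combining~\eqref{cacc}, \eqref{poinc} on $B_{2r}$, \eqref{dyadic}, and~\eqref{Wweak}, we obtain
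\begin{equation}\label{onestep}
|\nabla v|_r\lesssim\theta|\nabla v|_{4r}+|h|_{2r}+|V|_{4r}+\theta^{-d-2}\calC\sum_{L\ge r}L^{-2\nu}\big(|\nabla v|_L+|h|_L\big).
\end{equation}
For a dyadic $r_0\ge\frac1\theta\vee\sqrt d$, consider the finite quantities
\[M:=\sup_{r\ge r_0}r^{-\nu}|\nabla v|_r,\qquad H:=\sup_{r\ge1}r^{-\nu}\big(|h|_r+|V|_r\big).\]
Multiplying~\eqref{onestep} by $r^{-\nu}$ and taking the supremum over $r\ge r_0$, we get
\[M\le C\theta M+CH+C\theta^{-d-2}\calC r_0^{-2\nu}(M+H).\]
Choose $\theta\simeq1$ with $C\theta\le\frac14$, and then $r_0\simeq\calC^{1/(2\nu)}$ with $C\theta^{-d-2}\calC r_0^{-2\nu}\le\frac14$. This gives $M\lesssim H$. The claim follows, since $\|\nabla v\|_{\Ld^2(B_{r_0})}\lesssim r_0^{d/2+\nu}M$ and $H^2\lesssim\int(1+|y|)^{-d-2\nu}(|h|^2+|V|^2)\,dy$.\qed

\subsection{Proof of Corollary~\ref{cor:CZ}: $\Ld^p$ bounds}
We first show that
\begin{equation}\label{ann}
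\|Th\|_{p,m_1}\lesssim_pq^C\|h\|_{p,m_2}\qquad\text{if }\tfrac1{m_1}-\tfrac1{m_2}=\tfrac1{3q},
\end{equation}
provided that either $p\ge2$ and $m_1,m_2\in[2,2p]$, or $p<2$ and $m_1,m_2\in[p,2]$. The second case is dual to the first one for $T^*$. In the first case, by truncation and Fatou's lemma, we may assume that $h$ has compact support. Let $m$ be the harmonic mean of $m_1$ and $m_2$. We use Proposition~\ref{prop:key}, H\"older's inequality with $\|\calC^C\|_{6q}\lesssim q^C$, and Minkowski's inequality in $\Ld^{p/2}(\R^d;\Ld^{m/2}(\Omega))$. Together with (F3) and $[\psi^*\cdot h]_1\lesssim\calC[h]$, this gives
\[\|Th\|_{p,m_1}\lesssim q^C\big(\|h\|_{p,m}+\|V\|_{\Ld^p(\R^d;\Ld^m(\Omega))}\big)\lesssim_pq^C\|\calC[h]\|_{\Ld^p(\R^d;\Ld^m(\Omega))},\]
and~\eqref{ann} follows from H\"older's inequality.

Now set $\frac1{m_j}:=\frac1p-\frac j{3q}$ for $j=1,2,3$, with $q$ so large that~\eqref{ann} applies and $q>p$. Let $Y\ge0$ be a bounded random variable with $\|Y\|_{m_3}\le1$. Since $Y$ does not depend on $x$, it commutes with $T$, and
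\[\big\|Y\|\calC[Th]\|_{\Ld^p}\big\|_p=\|\calC[T(Yh)]\|_{\Ld^p(\R^d\times\Omega)}\lesssim q^C\|T(Yh)\|_{p,m_1}\lesssim_pq^C\|Yh\|_{p,m_2}\le q^C\|h\|_{p,3q}.\]
As $\frac1p=\frac1{m_3}+\frac1q$, the supremum of the left-hand side over $Y$ is $\Norm{Th}_{p,q}$. The same argument applies with the identity in place of $T$.\qed

\subsection{Proof of Lemma~\ref{lem:rep}: Representation formulas}
Fix $\zeta\in\calH$ and write $\delta Y:=Y^\tau-Y$ for $0<|\tau|\le1$. As $\tau\to0$ we have pointwise
\begin{equation}\label{da}
\tau^{-1}\delta\Aa\to a_0'(G)\zeta,\qquad|\tau^{-1}\delta\Aa(x)|\lesssim_\zeta(1+|x|)^{-\beta}.
\end{equation}
Since $\nabla\delta u=T(\delta\Aa\nabla u^\tau)$ and $T^*$ is the adjoint of $T$,
\[\delta\int k\cdot(\Aa-\Ab)\nabla u=\int k\cdot\delta\Aa\nabla u^\tau+\int(\Aa-\Ab)^*k\cdot\nabla\delta u=\int S^*k\cdot\delta\Aa\nabla u^\tau.\]
The first formula follows from~\eqref{da} and $\|\nabla\delta u\|_{\Ld^2}\lesssim_{\zeta,f}|\tau|$.

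For the corrector we have to justify the integration by parts. Let $\nabla v:=S^*k-k$, so that $J:=\Aa^*\nabla v+(\Aa-\Ab)^*k$ is divergence-free. By~\eqref{sigma}, $\nabla\cdot\delta\sigma_i=\Aa\nabla\delta\phi_i+\delta\Aa\psi_i^\tau$, and therefore
\[k\cdot\delta\Xi_i-S^*k\cdot\delta\Aa\psi_i^\tau=J\cdot\nabla\delta\phi_i-(\nabla\cdot\delta\sigma_i)\cdot\nabla v=\nabla\cdot(\delta\phi_iJ+\delta\sigma_i\nabla v).\]
Choose $s>1$ with $\frac d{s'}<2\nu\wedge\beta$. By~\eqref{S}, the fields $[S^*k]$, $[\nabla v]$, and $[J]$ belong to $\Ld^s(\R^d\times\Omega)$. Test the last identity with $\chi_n$. By H\"older's inequality, \eqref{crude}, and (F4), the right-hand side contributes $O(n^{d/s'-2\nu})$ in $\Ld^1(\Omega)$. Moreover $[\delta\Aa\psi_i^\tau]\in\Ld^{s'}(\R^d\times\Omega)$ by~\eqref{da} and (F4). Letting $n\uparrow\infty$, we find
\[\delta\int k\cdot\Xi_i=\int S^*k\cdot\delta\Aa\psi_i^\tau.\]
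Finally, $[\tau^{-1}\delta\Aa\psi_i^\tau-(a_0'(G)\zeta)\psi_i]\to0$ in $\Ld^{s'}(\R^d\times\Omega)$ by~\eqref{da}, (F4), and dominated convergence. The second formula follows.\qed

\subsection{Proof of Proposition~\ref{prop:growth}: Growth of the correctors}
By Poincar\'e's inequality and~\eqref{sub}, $[\Phi](x)\lesssim\calC(x)+|P\Phi(x)|$. By~\eqref{PhiXi}, each component of $P\Phi(x)$ is an $\Ld^2(\Omega)$-limit of centered variables $X=\int k\cdot\Xi_i$ with $k\in C^\infty_c(\R^d)^d$. By~\eqref{kernel}, these satisfy uniformly
\[[k]\lesssim\varrho^{1-d}\big(1\wedge\tfrac R\varrho\big),\qquad\text{where }R:=1+|x|,\quad\varrho(y):=1+|y|\wedge|y-x|.\]
It suffices to bound such an $X$. We have $\partial X=S^*k\otimes\psi_i$. By~\eqref{defN} and~\eqref{S}, for any deterministic splitting $k=k'+k''$ and $1<s\le2$,
\[\|\calN_\ell(\partial X)\|_q\lesssim_sq^C\big(\ell^{d/2}\|[k']\|_{\Ld^2}+\ell^{d/s'}\|[k'']\|_{\Ld^s}\big).\]
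Fix $s$ by $\frac d{s'}=\frac{\beta\wedge2}4$. For $\ell\le R$, take $k''=k\mathbf 1_{\varrho\le\ell}$. Then
\[\|[k']\|_{\Ld^2}^2\lesssim\ell^{2-d}\big(1+\mathbf 1_{d=2}\log\tfrac R\ell\big),\qquad\|[k'']\|_{\Ld^s}\lesssim\ell^{1-d/s'}.\]
For $\ell>R$, take $k''=k$, so that $\|[k'']\|_{\Ld^s}\lesssim R^{1-d/s'}$. Lemma~\ref{lem:conc}(i) gives
\[q^{-C}\|X\|_q^2\lesssim\sum_{\ell\le R}\ell^{2-\beta}\big(1+\mathbf 1_{d=2}\log\tfrac R\ell\big)+R^2\sum_{\ell>R}\ell^{-\beta}\big(\tfrac\ell R\big)^{2d/s'}.\]
The last term is $\lesssim R^{2-\beta}$, and the total is $\lesssim\mu_*(x)^2$ in each of the cases defining $\mu_*$.\qed

\section{Proof of the main result}\label{sec:main}

If $d=1$, then $\Aa$ is pointwise invertible and the equations integrate to $\Aa(\frac\cdot\e)u_\e'=-f=\Ab\bar u'$ and $\Aa\psi=\Ab$. Hence $u_\e'=\psi(\frac\cdot\e)\bar u'$ and $E^\e=0$.

Let $d\ge2$. It suffices to treat $p=1$, since H\"older's inequality gives $\|w_1^{\alpha_0}g\|_{\Ld^4}\lesssim_{\alpha,\alpha_0,p}\|w_1^\alpha g\|_{\Ld^{4p}}$ when $\alpha-\alpha_0>d\frac{p-1}{4p}$. As the norms increase with $\alpha$, we may assume $\frac{d-\beta\wedge d}2<\alpha\le\frac d2$. In Steps~1--3 we take $\e=1$, and $q\ge2$ is arbitrary.

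\step1{Two-scale expansion of $S$.}
Let $k$ be deterministic and smooth, with $k=O(|x|^{-d})$ and $\nabla k=O(|x|^{-d-1})$. We claim that for $1<t<\infty$,
\begin{equation}\label{Z}
Zk:=Sk-(Pk_i)\psi_i\qquad\text{satisfies}\qquad\Norm{Zk}_{t,q}\lesssim_tq^C\|\mu_*[\nabla k]\|_{\Ld^t}.
\end{equation}
By~\eqref{sigma}, the field
\[\Aa\nabla(\phi_iPk_i)+(\Aa-\Ab)Pk=(Pk_i)\nabla\cdot\sigma_i+\Aa\phi_i\nabla Pk_i\]
has the same divergence as $(\Aa\phi_i-\sigma_i)\nabla Pk_i$. The latter and $\nabla(\phi_iPk_i)$ are square-integrable by~\eqref{crude}. Thus $T((\Aa-\Ab)Pk)=\nabla(\phi_iPk_i)+T((\Aa\phi_i-\sigma_i)\nabla Pk_i)$, that is,
\[Zk=(k-Pk)+\phi_i\nabla Pk_i+T\big((\Aa-\Ab)(k-Pk)+(\Aa\phi_i-\sigma_i)\nabla Pk_i\big).\]
We have $[k-Pk](x)+[\nabla Pk]_\infty(x)\lesssim\|\nabla k\|_{\Ld^2(3Q(x))}$, and $\mu_*\gtrsim1$ takes comparable values on neighboring cubes. So~\eqref{Z} follows from Proposition~\ref{prop:growth} and Corollary~\ref{cor:CZ}.

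\step2{Cancellation in the derivative.}
Set $b:=\nabla\bar u=\bar Tf$, which has the decay required in Step~1. By~\eqref{defE} and Lemma~\ref{lem:rep},
\[\partial E^1=S^*g\otimes Sb-S^*(b_ig)\otimes\psi_i.\]
Inserting the definitions of $Z$ and $Z^*$, we get
\begin{multline}\label{cancel}
\partial E^1=Z^*g\otimes Sb+(Pg_j)\psi_j^*\otimes Zb-Z^*(b_ig)\otimes\psi_i\\
+\big((Pg_j)(Pb_i)-P(g_jb_i)\big)\psi_j^*\otimes\psi_i.
\end{multline}
Let $1<s\le2$ and $\frac1s=\frac14+\frac1t$. We claim that
\begin{equation}\label{dE}
\big\|\,\|[\partial E^1]_1\|_{\Ld^s}\big\|_q\lesssim_sq^C\Big(\|\mu_*\nabla g\|_{\Ld^4}\|[b]_4\|_{\Ld^t}+\|\mu_*\nabla b\|_{\Ld^4}\|[g]_4\|_{\Ld^t}\Big).
\end{equation}
Indeed, by $[F\otimes F']_1\le[F][F']$, $[\psi]+[\psi^*]\lesssim\calC$, and H\"older's inequality, the first three terms in~\eqref{cancel} contribute at most a constant times
\[\Norm{Z^*g}_{4,2q}\Norm{Sb}_{t,2q}+\|[g]\|_{\Ld^t}\Norm{Zb}_{4,q}+\sum_i\Norm{Z^*(b_ig)}_{s,q}.\]
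This is bounded as claimed by~\eqref{S}, \eqref{Z}, and $[\nabla(b_ig)]\le[\nabla g]_4[b]_4+[\nabla b]_4[g]_4$. In the fourth term, the scalar factor at $x$ equals $\int\eta(x-y)(Pg_j(x)-g_j(y))b_i(y)\,dy$. By Poincar\'e's inequality it is $\lesssim\|\nabla g\|_{\Ld^2(3Q(x))}\|b\|_{\Ld^2(3Q(x))}$. Since $\|[\psi^*\otimes\psi]_1(x)\|_q\lesssim q^C$ and $q\ge s$, Minkowski's and H\"older's inequalities complete the proof of~\eqref{dE}.

\step3{Summation over scales.}
For $R\ge1$ set
\[\Lambda:=\|\mu_*\nabla g\|_{\Ld^4}\|w_R^\alpha b\|_{\Ld^4}+\|\mu_*\nabla b\|_{\Ld^4}\|w_R^\alpha g\|_{\Ld^4}.\]
We have $\frac dt-\frac d4=\frac d2-\frac d{s'}$. If this number is less than $\alpha$, H\"older's inequality gives $\|[F]_4\|_{\Ld^t}\lesssim_{\alpha,s}R^{d/2-d/s'}\|w_R^\alpha F\|_{\Ld^4}$. By~\eqref{defN} and~\eqref{dE}, we then have
\[\|\calN_\ell(\partial E^1)\|_q\lesssim_{\alpha,s}q^CR^\frac d2\big(\tfrac\ell R\big)^{d/s'}\Lambda.\]
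For $\ell\le R$ we take $s=2$. For $\ell>R$ we take $s$ with $\frac d2-\alpha<\frac d{s'}<\frac{\beta\wedge d}2$, which the assumption on $\alpha$ allows. Lemma~\ref{lem:conc}(i) yields
\begin{equation}\label{unit}
\|E^1(f,g)\|_q^2\lesssim_\alpha q^C\Lambda^2\Big(\sum_{\ell\le R}\ell^{d-\beta}+R^{d-\beta}\Big)\lesssim q^C\Lambda^2\frac{R^d}{\pi_*(R)}.
\end{equation}

\step4{Conclusion.}
We have $E^\e(f,g)=\e^dE^1(f(\e\cdot),g(\e\cdot))$, and we apply~\eqref{unit} to these rescaled functions with $R=\frac1\e$. Since $\mu_*(\frac x\e)\lesssim\mu_*(\frac1\e)\mu_*(x)$, the corresponding $\Lambda$ satisfies
\[\Lambda\lesssim\e^{1-\frac d2}\mu_*(\tfrac1\e)\Big(\|\mu_*\nabla g\|_{\Ld^4}\|w_1^\alpha\bar Tf\|_{\Ld^4}+\|\mu_*\nabla\bar Tf\|_{\Ld^4}\|w_1^\alpha g\|_{\Ld^4}\Big).\]
The weights $w_1^{4\alpha}$ and $\mu_*^4$ are powers of $1+|x|$ with exponent in $[0,3d)$, or powers of $\log(2+|x|)$, so they belong to $A_4$. As $\bar T$ commutes with derivatives, (F3) removes it from the right-hand side. Therefore, for all $q\ge2$,
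\[\|\widehat E^\e(f,g)\|_q\lesssim_\alpha q^C\e\mu_*(\tfrac1\e)\Big(\|\mu_*\nabla f\|_{\Ld^4}\|w_1^\alpha g\|_{\Ld^4}+\|\mu_*\nabla g\|_{\Ld^4}\|w_1^\alpha f\|_{\Ld^4}\Big).\]
If $f=0$ or $g=0$ there is nothing to prove. Otherwise, define $\calC^{\e,f,g}_{\alpha,1}$ by equality in~\eqref{main}. Its $\Ld^q(\Omega)$ norm is $\lesssim_\alpha q^C$, with $C$ independent of $\alpha$. Expanding the exponential gives the stated moment bound with $\gamma=1/C$.\qed

\end{document}
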